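# A short proof of Onsager's conjecture for admissible weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Buckmaster, De Lellis, Székelyhidi and Vicol that, for every $\beta<1/3$, the three-dimensional Euler equations have $C^\beta$ weak solutions with any prescribed smooth positive energy. The proof also gives their $h$-principle. It never solves the Euler equations or their linearization, and it uses neither stationary phase nor a commutator theorem for singular integrals. Beyond elementary analysis, its only input is the Schauder estimate for the Laplacian.

## 1. Introduction

We consider distributional solutions of the Euler equations
$$\partial_t v+\operatorname{div}(v\otimes v)+\nabla p=0,\qquad \operatorname{div}v=0$$
on $\mathbb T^3\times[0,T]$, where $\mathbb T^3=(\mathbb R/\mathbb Z)^3$.

**Theorem 1.** *Let $0<\beta<1/3$ and let $e:[0,T]\to(0,\infty)$ be smooth. There is a weak solution $v\in C^\beta(\mathbb T^3\times[0,T])$ with $\int|v(x,t)|^2\,dx=e(t)$ for all $t$.*

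**Theorem 2** ($h$-principle). *Let $0<\beta<1/3$. Let $(\bar v,\bar p,\bar R)$ be smooth on $\mathbb T^3\times[0,T]$, with $\bar R$ symmetric and positive definite, and suppose that*
$$\partial_t\bar v+\operatorname{div}(\bar v\otimes\bar v)+\nabla\bar p=-\operatorname{div}\bar R,\qquad \operatorname{div}\bar v=0 .$$
*There are weak solutions $v^k\in C^\beta(\mathbb T^3\times[0,T])$ with $\int|v^k|^2\,dx=\int(|\bar v|^2+\operatorname{tr}\bar R)\,dx$ for all $t$, such that $v^k\rightharpoonup\bar v$ and $v^k\otimes v^k\rightharpoonup\bar v\otimes\bar v+\bar R$ weakly-$*$ in $L^\infty(\mathbb T^3)$, uniformly in $t$.*

These are Theorems 1.1 and 1.3 of [BDSV]. The first follows from the second by taking $\bar v=0$, $\bar p=0$ and $\bar R=\frac13e(t)\,\mathrm{Id}$.

### Previous work

Onsager [O] conjectured that $1/3$ is the Hölder threshold for energy conservation. Conservation above $1/3$ was proved in [CET], after [E]. De Lellis and Székelyhidi [DLS] built continuous dissipative solutions by convex integration, and the method was later pushed to all $\beta<1/5$ [BDIS]. Isett [I] reached all $\beta<1/3$. He combined the Mikado flows of Daneri and Székelyhidi [DS] with a gluing of exact Euler solutions, which concentrates the error on disjoint time intervals. The paper [BDSV] shortened his argument and prescribed the energy. To my knowledge it is still the simplest proof of Theorem 1.

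Later schemes reach the exponent $1/3$ by other routes, with more machinery and with other goals.

- Novack and Vicol [NV] use intermittent flows and $L^3$-based spaces.
- Giri and Radu [GR] treat two dimensions by a Newton iteration for the linearized Euler equations with fast time oscillations.
- Mao and Qu [MQ] treat compressible Euler by Newton steps followed by Mikado flows.
- Giardi and Székelyhidi [GS] treat ideal MHD using the Galbrun equation and higher material derivatives.

### What is new

Only the proof is new. Every correction to the mollified velocity is the divergence of an antisymmetric matrix, and the error may be an arbitrary matrix. A single identity (Lemma 3) then gives each new error explicitly. This leads to the following replacements.

| In [BDSV] | Here |
|---|---|
| Local existence for Euler, stability of velocities, pressures and potentials, and gluing (§§3–4) | Finitely many integrations along trajectories (Step 2) |
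| Commutator theorem for singular integrals (Prop. D.1) | One Poisson equation (Step 3) |
| Fourier expansion and stationary phase for the Nash, transport and oscillation errors (§§5–6, Prop. C.2) | The product rule (Lemma 5) |
| First step of the $h$-principle, quoted from [DS] (Thm. 7.1) | Lemma 5 again |

The induction carries one size parameter, and we rescale so that derivatives of the slowly varying fields cost nothing.

Several ideas are borrowed. Transported Mikado flows come from [DS], and the matrix decomposition behind them goes back to Nash [N]. Concentrating the error in time is the idea of [I]. The wavy cutoffs of Step 4, and the use of potentials to write $u\cdot\nabla v$ as a divergence, come from [BDSV]. Cancelling an error by a time derivative appears in [BV, CL]. Repeating a linear correction finitely many times appears in [GR, MQ], and [MQ] also allows nonsymmetric errors. Potentials of pipe flows are used to invert the divergence in [NV]. No result of these papers is assumed.

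Here is why the exponent is $1/3$. Up to small losses, one step divides the error by a large number $\lambda$ and multiplies $\nabla v$ by $\lambda$. So an error of size $\delta$ goes with a gradient of size $\delta^{-1}$. The next correction has size $\delta^{1/2}$, and hence $C^\beta$ norm about $\delta^{(1-3\beta)/2}$.

## 2. The basic identity

We work on $\mathbb T_L=(\mathbb R/L\mathbb Z)^3$ with $L\ge1$. All fields are smooth until we pass to the limit in Section 5. We use the following notation.

- $\langle f\rangle$ is the spatial mean and $\|f\|$ is the supremum over space and time.
- $\|f\|_m=\max_{j\le m}\|\nabla^jf\|$, with spatial derivatives only, and $[f]_\alpha$ is the spatial Hölder seminorm.
- $(\nabla v)_{ij}=\partial_jv_i$, $(\operatorname{div}M)_i=\partial_jM_{ij}$ and $D_v=\partial_t+v\cdot\nabla$.

We say that $v$ **has defect** $R$ if, for some periodic $p$,
$$\partial_tv+\operatorname{div}(v\otimes v)+\nabla p=\operatorname{div}R,\qquad \operatorname{div}v=0 .$$
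The matrix field $R$ need not be symmetric. It may be replaced by any $R'$ such that $\operatorname{div}(R-R')$ is a gradient. Multiplying the equation by $v$ gives
$$\tfrac{d}{dt}\langle|v|^2\rangle=-2\langle\nabla v:R\rangle. \tag{1}$$

If $\operatorname{div}v=0$, then $\partial_jv_k\,\partial_kM_{ij}=\partial_k(M_{ij}\partial_jv_k)$ for every matrix field $M$. Hence
$$\operatorname{div}(D_vM)=D_v\operatorname{div}M+\operatorname{div}(M\,\nabla v^T). \tag{2}$$
If $Z$ is antisymmetric, then $u=\operatorname{div}Z$ is divergence free. Also $Z_{kj}\partial_j\partial_kf=0$ for every vector field $f$, so
$$u\cdot\nabla f=\operatorname{div}(f\otimes u)=\operatorname{div}(\nabla f\,Z). \tag{3}$$

**Lemma 3.** *Let $v$ have defect $R$, let $Z$ be antisymmetric, and let $u=\operatorname{div}Z$. Then $v+u$ has defect*
$$R+D_vZ+\nabla v\,Z-Z\,\nabla v^T+u\otimes u,$$
*and $\langle|v+u|^2\rangle=\langle|v|^2\rangle-2\langle\nabla v:Z\rangle+\langle|u|^2\rangle$.*

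*Proof.* The new terms in the equation are $D_vu+u\cdot\nabla v+\operatorname{div}(u\otimes u)$. Apply (2) to the first and (3) to the second. The energy formula is an integration by parts. ∎

We shall first use the term $D_vZ$ to move the defect in time, and then use $u\otimes u$ to cancel it.

A defect can be made symmetric or antisymmetric at will. Let $\Delta^{-1}f$ be the mean-zero solution of $\Delta g=f-\langle f\rangle$, and let $\mathbb P=\mathrm{Id}-\nabla\Delta^{-1}\operatorname{div}$. For a matrix field $M$, put
$$y=\Delta^{-1}\mathbb P\operatorname{div}M,\qquad M^\pm=\nabla y\pm\nabla y^T .$$
Since $\operatorname{div}y=0$, we have $\operatorname{div}M^\pm=\mathbb P\operatorname{div}M$. So in a defect, $M$ may be replaced by $M^+$, which is symmetric and trace free, or by $M^-$, which is antisymmetric.

We use the classical Schauder estimate (see [CZ]): for $0<\alpha<1$ and $f\in C^\alpha(\mathbb T_L)$,
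$$[\partial_i\partial_j\Delta^{-1}f]_\alpha\le C_\alpha[f]_\alpha. \tag{4}$$
By scaling, $C_\alpha$ does not depend on $L$. The maps $M\mapsto M^\pm$ and $M\mapsto\nabla\Delta^{-1}\operatorname{div}M$ are sums of compositions of the operators $\partial_i\partial_j\Delta^{-1}$, so they obey the same estimate.

## 3. Mikado flows

In this section $\mathcal K$ is a compact set of positive definite symmetric $3\times3$ matrices.

**Lemma 4.** *There are finitely many $k_j\in\mathbb Z^3\setminus\{0\}$, not necessarily distinct, and smooth functions $\Gamma_j$ on the space of symmetric matrices, such that*
$$A=\sum_j\Gamma_j(A)^2\,k_j\otimes k_j\qquad\text{for all }A\in\mathcal K.$$
*There are also $\varphi_j\in C^\infty(\mathbb T^3)$ with disjoint supports such that $k_j\cdot\nabla\varphi_j=0$, $\langle\varphi_j\rangle=0$ and $\langle\varphi_j^2\rangle=1$.*

*Proof.* The positive combinations of the matrices $k\otimes k$, $k\in\mathbb Z^3\setminus\{0\}$, form a convex dense subset of the positive semidefinite cone. A convex set has the same interior as its closure, so every positive definite matrix is such a combination.

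Fix a basis $P_1,\dots,P_6$ of the symmetric matrices consisting of matrices $k\otimes k$. Given $A_0\in\mathcal K$, choose $s>0$ so that $A_0-s\sum P_i$ is positive definite, and write this matrix as a positive combination. Now expand $A-A_0$ in the basis. This writes every $A$ near $A_0$ as a combination of a fixed finite list of matrices $k\otimes k$, with positive coefficients $c_k(A)$ that are affine in $A$.

Cover $\mathcal K$ by finitely many such neighbourhoods, and take subordinate smooth cutoffs $\psi_l$ with $\sum\psi_l^2=1$ on $\mathcal K$. The functions $\psi_l\sqrt{c_{l,k}}$ are the $\Gamma_j$.

Next choose points $p_j$ successively, outside the null sets $\bigcup_{i<j}(p_i+\mathbb Rk_i+\mathbb Rk_j+\mathbb Z^3)$. The lines $p_j+\mathbb Rk_j$ project to disjoint circles in $\mathbb T^3$. Let $\varphi_j$ be a smooth function of the distance to the $j$th circle, supported in a thin tube, with mean $0$ and mean square $1$. ∎

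Let $v$ be divergence free on $\mathbb T_L\times I$, where $I$ is a compact interval. Its **label map** is the solution of $D_v\Phi=0$ with $\Phi=x$ at the initial time of $I$. This is the inverse of the flow of $v$. Thus $\det\nabla\Phi=1$, $\Phi-x$ is periodic, and $D_v\nabla\Phi=-\nabla\Phi\,\nabla v$.

**Lemma 5.** *Let $v,\Phi$ be as above. Let $\eta$ be a scalar field and $M$ a symmetric matrix field with $\nabla\Phi\,M\,\nabla\Phi^T\in\mathcal K$ everywhere. Suppose that*
$$\|\nabla v\|+\|\nabla\Phi\|_2+\|M\|_2+\|\eta\|_2+\|D_vM\|+\|D_v\eta\|\le H .$$
*Let $\lambda\ge1$ with $\lambda L\in\mathbb N$. Then there are an antisymmetric $W$ and a matrix field $Q$, both supported in $\operatorname{supp}\eta$, such that $w=\operatorname{div}W$ satisfies*
$$\operatorname{div}(w\otimes w)=\operatorname{div}(\eta^2M+Q), \tag{5}$$
$$\|W\|+\|D_vW\|+\|Q\|\le C/\lambda,\qquad \|w\|\le C,\qquad\|\nabla w\|\le C\lambda, \tag{6}$$
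$$\big\|\langle f\,(w\otimes w-\eta^2M)\rangle\big\|\le C\|f\|_1/\lambda\qquad\text{for all }f\in C^\infty(\mathbb T_L). \tag{7}$$
*Here $C$ is a polynomial in $H$ that depends only on $\mathcal K$.*

*Proof.* Let $B=(\nabla\Phi)^{-1}$ and $X_j=Bk_j$. The entries of $B$ are polynomials in those of $\nabla\Phi$, and $D_vB=\nabla v\,B$. The columns $B_a$ of $B$ are the push-forwards of the coordinate fields by the volume-preserving map $\Phi^{-1}$. So they are divergence free, they commute, and $B_a\cdot\nabla(f\circ\Phi)=(\partial_af)\circ\Phi$.

*Potentials.* Let $F\in C^\infty(\mathbb T^3)$ satisfy $\langle F\rangle=0$ and $k_j\cdot\nabla F=0$. Put $g=\nabla\Delta^{-1}F$ and $\Omega=k_j\otimes g-g\otimes k_j$, so that $\operatorname{div}\Omega=Fk_j$. Define
$$U_j[F]=\lambda^{-1}B\,\Omega(\lambda\Phi)\,B^T=\lambda^{-1}\sum_{a,b}\Omega_{ab}(\lambda\Phi)\,B_a\otimes B_b .$$
This field is antisymmetric, and it is periodic because $\lambda L\in\mathbb N$. In its divergence, the term $\sum\Omega_{ab}\,B_b\cdot\nabla B_a$ vanishes, since $B_b\cdot\nabla B_a$ is symmetric in $a,b$. Therefore
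$$\operatorname{div}U_j[F]=F(\lambda\Phi)\,X_j .$$
We use this for $F=\varphi_j$ and $F=\varphi_j^2-1$. In both cases, since $D_v\Phi=0$,
$$\|U_j[F]\|+\|D_vU_j[F]\|\le C/\lambda,\qquad\|\nabla U_j[F]\|\le C .$$

*The perturbation.* Put $a_j=\eta\,\Gamma_j(\nabla\Phi\,M\,\nabla\Phi^T)$. Then $\|a_j\|_2+\|D_va_j\|\le C$, and Lemma 4 gives $\sum a_j^2X_j\otimes X_j=\eta^2M$. Let $W=\sum a_jU_j[\varphi_j]$. Then
$$w=w_o+\sum_jU_j[\varphi_j]\,\nabla a_j,\qquad\text{where } w_o=\sum_ja_j\,\varphi_j(\lambda\Phi)\,X_j .$$
The bounds on $W$ and $w$ in (6) follow, and $Q_0=w\otimes w-w_o\otimes w_o$ satisfies $\|Q_0\|\le C/\lambda$. The $\varphi_j$ have disjoint supports, so $w_o\otimes w_o=\sum a_j^2\varphi_j^2(\lambda\Phi)X_j\otimes X_j$. Hence
$$w\otimes w-\eta^2M=Q_0+\sum_j(a_j^2X_j)\otimes\operatorname{div}U_j[\varphi_j^2-1].$$
One integration by parts gives (7). By (3), identity (5) holds with
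$$Q=Q_0+\sum_j\nabla(a_j^2X_j)\,U_j[\varphi_j^2-1],$$
and $\|Q\|\le C/\lambda$. ∎

## 4. The inductive step

Fix a smooth function $e$ on $[0,T]$ and a number $0<\gamma\le1/4$. For $0<\delta<1$ put
$$\sigma=\delta^{\gamma^2},\qquad\tau=\delta^{1+4\gamma}.$$
Call a field $v$ on $\mathbb T^3\times[0,T]$ a **$\delta$-solution** if it has a defect $R$ such that
$$\tau\|\nabla v\|\le\sigma,\qquad\|R\|\le\sigma\delta,\qquad\big\|e-\langle|v|^2\rangle-\delta\big\|\le\sigma\delta. \tag{8}$$

**Proposition 6.** *There is $\delta_*=\delta_*(\gamma,e)>0$ with the following property. If $\delta\le\delta_*$ and $v$ is a $\delta$-solution, then there is a $\delta^{1+\gamma}$-solution $v'$ with $\|v'-v\|\le\delta^{1/2-\gamma}$.*

The proof occupies the rest of this section. We write $a\lesssim b$ if, for every $\varepsilon>0$, we have $a\le C\delta^{-\varepsilon}b$ with $C=C(\varepsilon,\gamma,e)$. We write $f=\mathcal O(b)$ if $\|f\|_m\lesssim b$ for every $m$, with constants that may also depend on $m$. These bounds multiply under products, and $\mathcal O(b)$ is preserved by spatial differentiation. Since $\sigma$ is a fixed positive power of $\delta$, each norm of an $\mathcal O(\sigma)$ field is bounded and tends to $0$ with $\delta$.

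### Step 0. Change of units

Let $L=\delta^{-1/2}\tau^{-1}$, so that $1\le L\le\delta^{-3}$. Replace $v$, $R$, $e$ by
$$\delta^{-1/2}v(x/L,\tau t),\qquad\delta^{-1}R(x/L,\tau t),\qquad\delta^{-1}e(\tau t).$$
Then $v$ has defect $R$ on $\mathbb T_L\times I$, where $I=[0,T/\tau]$, and
$$\|\nabla v\|,\ \ \|R\|,\ \ \big\|e-\langle|v|^2\rangle-1\big\|\ \le\ \sigma,\qquad \|e\|\lesssim L^2,\qquad\|\partial_te\|\lesssim1. \tag{9}$$
Let $\lambda$ be the least number with $\lambda\ge\delta^{-\gamma}\sigma^{-2}$ and $\lambda L\in\mathbb N$. Then $\lambda\le2\delta^{-\gamma}\sigma^{-2}$. It suffices to find $v'$ with a defect $R'$ such that
$$\|v'-v\|\lesssim1,\qquad\|\nabla v'\|\lesssim\lambda,\qquad\|R'\|+\big\|e-\langle|v'|^2\rangle-\delta^\gamma\big\|\lesssim\lambda^{-1}. \tag{10}$$
Indeed, the parameters belonging to $\delta'=\delta^{1+\gamma}$ are $\sigma'=\sigma^{1+\gamma}$ and $\tau'=\tau\delta^\gamma\sigma^4$. In the original units, (10) reads
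$$\|v'-v\|\lesssim\delta^{1/2},\qquad\tau'\|\nabla v'\|\lesssim\sigma^2,\qquad\|R'\|+\big\|e-\langle|v'|^2\rangle-\delta'\big\|\lesssim\sigma^2\delta' .$$
Since $\sigma^2/\sigma'$ is a positive power of $\delta$, this gives the proposition for small $\delta$.

We stay in the new units and record two rules.

**(A)** *If $M=\mathcal O(b)$, then $M^\pm$ and $\nabla\Delta^{-1}\operatorname{div}M$ are $\mathcal O(b)$.*

Each of these operators $\mathcal T$ commutes with derivatives and produces fields of mean zero. So (4) gives $\|\mathcal TM\|\le L^\alpha\sup_t[\mathcal TM]_\alpha\le C_\alpha\delta^{-3\alpha}\|M\|_1$, where $\alpha>0$ is arbitrarily small.

**(B)** *Let $\operatorname{div}V=0$ and $\nabla V=\mathcal O(\sigma)$ on a time interval of length at most $3$. If $D_VY=\mathcal O(b)$ and $Y=0$ initially, then $Y=\mathcal O(b)$. The label map of $V$ satisfies $\nabla\Phi-\mathrm{Id}=\mathcal O(\sigma)$.*

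For $j\le m$, the Leibniz rule bounds $D_V\nabla^jY-\nabla^jD_VY$ at time $t$ by $C_m\|\nabla V\|_m\|Y(t)\|_m$, and $\|\nabla V\|_m$ is bounded. Integrate along trajectories and apply Grönwall's inequality. The same argument applies to $Y=\nabla\Phi-\mathrm{Id}$, which solves $D_VY=-\nabla V-Y\nabla V$.

Below, $I_n=I\cap[n-1,n+2]$ for $n\in\mathbb Z$. We discard those $n$ for which $I_n$ has empty interior; the corresponding cutoffs vanish on $I$.

### Step 1. Mollification

Let $\psi$ be a fixed spatial mollifier supported in the unit ball, and let $V_1=\psi*v$. By (9), $\|V_1-v\|\lesssim\sigma$ and $\nabla V_1=\mathcal O(\sigma)$. The field $V_1$ has defect $E_1=\psi*R-N$, where, in the spirit of [CET],
$$N=\psi*(v\otimes v)-V_1\otimes V_1=\frac12\iint\psi(x-y)\,\psi(x-z)\,\big(v(y)-v(z)\big)^{\otimes2}\,dy\,dz .$$
Derivatives in $x$ fall only on $\psi$, so $N=\mathcal O(\sigma^2)$. Hence $E_1=\mathcal O(\sigma)$, and $\langle|v|^2\rangle-\langle|V_1|^2\rangle=\langle\operatorname{tr}N\rangle=\mathcal O(\sigma^2)$.

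### Step 2. Moving the defect to nearly integer times

**Claim.** *For every $J\ge1$ there is an antisymmetric $Z_J$ such that $V_J=V_1+\operatorname{div}Z_J$ has a defect $G_J+E_J$, where $G_J$ is antisymmetric and vanishes when $\operatorname{dist}(t,\mathbb Z)>1/8$, and*
$$Z_J,\ G_J,\ D_{V_J}G_J=\mathcal O(\sigma),\qquad E_J=\mathcal O(\sigma^J).$$
*The constants may depend on $J$.*

*Proof.* For $J=1$ take $Z_1=G_1=0$. Assume the claim for $J$ and write $D=D_{V_J}$. Note that $\nabla V_J=\mathcal O(\sigma)$.

Fix a smooth partition of unity $\chi_n(t)=\chi(t-n)$, where $\chi$ is supported in $[-\frac18,\frac98]$ and equals $1$ on $[\frac18,\frac78]$. On $I_n$, let $Y_n$ be the integral of $E_J^-$ along trajectories:
$$DY_n=E_J^-,\qquad Y_n=0\text{ at the initial time of }I_n .$$
Then $Y_n$ is antisymmetric, and $Y_n=\mathcal O(\sigma^J)$ by (A) and (B). Put
$$Z=-\sum_n\chi_nY_n,\qquad G=-\sum_n\chi_n'Y_n,\qquad u=\operatorname{div}Z .$$
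Since $\sum\chi_n=1$ and $\sum\chi_n'=0$,
$$DZ=G-E_J^-,\qquad DG=-\sum_n\chi_n''Y_n .$$
So $Z$, $u$, $G$ and $DG$ are $\mathcal O(\sigma^J)$, and $G$ vanishes when $\operatorname{dist}(t,\mathbb Z)>1/8$.

Apply Lemma 3 to $V_J$ with the defect $G_J+E_J^-$. The term $E_J^-$ cancels, and $V_{J+1}=V_J+u$ has defect $G_{J+1}+E_{J+1}$, where
$$G_{J+1}=G_J+G,\qquad E_{J+1}=\nabla V_J\,Z-Z\,\nabla V_J^T+u\otimes u=\mathcal O(\sigma^{J+1}).$$
Finally, $Z_{J+1}=Z_J+Z$ and $D_{V_{J+1}}G_{J+1}=DG_J+DG+u\cdot\nabla G_{J+1}$ are both $\mathcal O(\sigma)$. ∎

Take $J=2+\lceil1/\gamma\rceil$. This does not depend on $\delta$, and $\sigma^J\le\delta^\gamma\sigma^2\le 2/\lambda$. From now on write $V,G,E,D$ for $V_J,G_J,E_J,D_{V_J}$. By (9), Step 1 and the energy formula of Lemma 3,
$$\|V-v\|\lesssim\sigma,\qquad\nabla V=\mathcal O(\sigma),\qquad\|E\|\lesssim\lambda^{-1},\qquad\big\|e-\langle|V|^2\rangle-1\big\|\lesssim\sigma. \tag{11}$$
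Also $\|V\|\lesssim L$, because $\langle|V|^2\rangle\lesssim L^2$ and $\|\nabla V\|\lesssim1$.

### Step 3. Symmetrization

Let $S=G^+$. Then $V$ has defect $S+E$. The field $S$ is symmetric and trace free, and it vanishes when $\operatorname{dist}(t,\mathbb Z)>1/8$. We claim that
$$S,\ DS=\mathcal O(\sigma). \tag{12}$$
Since $G$ is antisymmetric, $\operatorname{div}G$ is divergence free. So $S=\nabla y+\nabla y^T$ with $\Delta y=\operatorname{div}G$, and $\nabla y=\mathcal O(\sigma)$ by (A). Apply (2) to the divergence-free matrix $\nabla y-G$, and use $D\nabla y=\nabla Dy-\nabla y\,\nabla V$. This gives
$$\Delta Dy=\operatorname{div}\big(DG+(\nabla y-G)\nabla V^T+\nabla y\,\nabla V\big).$$
The matrix on the right is $\mathcal O(\sigma)$. By (A), so is $\nabla Dy$, and hence so is $D\nabla y$. This proves (12).

### Step 4. Cancelling the defect and adding energy

Fix a smooth $\theta:\mathbb R\to[0,1]$ that is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac38,\frac38]$. Put
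$$\eta_n(x,t)=\theta\big(t-n-\tfrac14\sin(2\pi x_1/L)\big),\qquad\mu(t)=\sum_{n\in\mathbb Z}\langle\eta_n^2\rangle .$$
These cutoffs have the following properties.

- Their supports are disjoint, and $\eta_n=0$ for $|t-n|\ge\frac34$.
- We have $\eta_n=1$ for $|t-n|\le\frac18$. Hence $\sum\eta_n^2S=S$.
- We have $\|\eta_n\|_2+\|D\eta_n\|\lesssim1$, because $\|V\|\lesssim L$.
- The function $\mu$ is smooth, $1$-periodic and independent of $L$, and $0<\mu\le1$. For positivity, take $n$ with $|t-n|\le\frac12$ and note that $\eta_n(x,t)=1$ for some $x$.

Define
$$\rho(t)=\frac{e-\langle|V|^2\rangle-\delta^\gamma}{3\mu},\qquad M=\rho\,\mathrm{Id}-S .$$
By (11) and $\delta^\gamma\le\sigma$, we have $\|\rho-\frac1{3\mu}\|\lesssim\sigma$. By (9), and by (1) applied to $V$, we have $\|\partial_t\rho\|\lesssim1$. With (12), this gives $\|M\|_2+\|DM\|\lesssim1$.

Let $\Phi_n$ be the label map of $V$ on $I_n$. By (B),
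$$\nabla\Phi_n\,M\,\nabla\Phi_n^T=\tfrac1{3\mu}\mathrm{Id}+\mathcal O(\sigma).$$
For small $\delta$, this lies in the fixed compact set $\mathcal K=\{A:\frac14\mathrm{Id}\le A\le(\min\mu)^{-1}\mathrm{Id}\}$. So Lemma 5 applies on $I_n$ to $V,\eta_n,M,\lambda$, with $H\lesssim1$ and therefore $C\lesssim1$.

The resulting fields $W_n,Q_n$ extend smoothly by zero to $I$, and their supports are disjoint for different $n$. Put
$$W=\sum_nW_n,\qquad Q=\sum_nQ_n,\qquad w=\operatorname{div}W,\qquad v'=V+w .$$
By (6) and (11), $\|v'-v\|\lesssim1$ and $\|\nabla v'\|\lesssim\lambda$. By (5),
$$\operatorname{div}(S+w\otimes w)=\operatorname{div}\Big(S+\sum_n\eta_n^2M+Q\Big)=\nabla\Big(\rho\sum_n\eta_n^2\Big)+\operatorname{div}Q .$$
So, by Lemma 3, $v'$ has defect
$$R'=E+DW+\nabla V\,W-W\,\nabla V^T+Q,$$
and $\|R'\|\lesssim\lambda^{-1}$ by (6) and (11).

For the energy, take the trace of (7) with $f=1$. We have $\operatorname{tr}M=3\rho$, and at most two values of $n$ contribute at each time. Hence $\|\langle|w|^2\rangle-3\rho\mu\|\lesssim\lambda^{-1}$. Also $\|\langle\nabla V:W\rangle\|\lesssim\lambda^{-1}$. By Lemma 3, $\langle|v'|^2\rangle$ therefore differs from
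$$\langle|V|^2\rangle+3\rho\mu=e-\delta^\gamma$$
by $\lesssim\lambda^{-1}$. This proves (10), and with it Proposition 6. ∎

## 5. Proof of Theorem 2

We return to $\mathbb T^3\times[0,T]$. Let $e=\langle|\bar v|^2+\operatorname{tr}\bar R\rangle$. Since $\beta<1/3$, we can fix $\gamma\in(0,\frac14]$ so small that
$$\kappa=(1-\beta)\big(\tfrac12-\gamma\big)-\beta(1+\gamma)(1+4\gamma)>0 .$$
Below, $\delta>0$ is small and $C$ does not depend on $\delta$.

**The first approximation.** Let $\Phi$ be the label map of $\bar v$ on $[0,T]$, and let $M=\bar R-\frac\delta3\mathrm{Id}$. For small $\delta$, the values of $\nabla\Phi\,M\,\nabla\Phi^T$ lie in a compact set of positive definite matrices that is independent of $\delta$. Apply Lemma 5 with $L=1$, $\eta=1$ and $\lambda=\lceil\delta^{-1-\gamma}\rceil$, and let $v_0=\bar v+w$.

The field $\bar v$ has defect $-\bar R$, and $M-\bar R$ is constant. So by Lemma 3 and (5), $v_0$ has defect
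$$R_0=D_{\bar v}W+\nabla\bar v\,W-W\,\nabla\bar v^T+Q .$$
By (6), (7) and the energy formula of Lemma 3,
$$\tau\|\nabla v_0\|\le C\delta^{3\gamma},\qquad\|R_0\|+\big\|e-\langle|v_0|^2\rangle-\delta\big\|\le C\delta^{1+\gamma}.$$
Since $\gamma>\gamma^2$, the field $v_0$ is a $\delta$-solution for small $\delta$.

**Iteration.** Let $\delta_q=\delta^{(1+\gamma)^q}$. Proposition 6 gives $\delta_q$-solutions $v_q$ with
$$\|v_{q+1}-v_q\|\le\delta_q^{1/2-\gamma},\qquad\|\nabla(v_{q+1}-v_q)\|\le2\delta_q^{-(1+\gamma)(1+4\gamma)},$$
where the second bound comes from (8). By interpolation, $[v_{q+1}-v_q]_\beta\le C\delta_q^\kappa$ at every time, and this is summable. So $v_q$ converges uniformly to a continuous field $v$ with $\sup_t[v]_\beta<\infty$. By (8), the defects tend to $0$ uniformly and $\langle|v|^2\rangle=e$. Thus $v$ is a weak solution with the required energy, and its pressure is $p=-\Delta^{-1}\operatorname{div}\operatorname{div}(v\otimes v)$.

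**Regularity in time.** We have $\partial_tv=-\operatorname{div}\big((v\otimes v)^+\big)$, and $\sup_t[(v\otimes v)^+]_\beta<\infty$ by (4). Hence the spatial mollification $v_{(r)}$ of $v$ at scale $r$ satisfies
$$\|v-v_{(r)}\|\le C_vr^\beta,\qquad\|\partial_tv_{(r)}\|\le C_vr^{\beta-1},$$
with a constant $C_v$ depending on $v$. Taking $r=|t-s|$ gives $|v(x,t)-v(x,s)|\le3C_v|t-s|^\beta$. So $v\in C^\beta(\mathbb T^3\times[0,T])$.

**Weak convergence.** Finally let $\delta\to0$ along a sequence, and let $v^k$ be the corresponding solutions $v$. We have
$$\|v-\bar v-w\|\le\sum_q\delta_q^{1/2-\gamma}\to0,\qquad\|w\|\le C .$$
Let $f\in C^\infty(\mathbb T^3)$. Since $w=\operatorname{div}W$ and $\|W\|\to0$, both $\langle fw\rangle$ and $\langle f\,\bar v\otimes w\rangle$ tend to $0$ uniformly in $t$. By (7), so does $\langle f\,(w\otimes w-\bar R)\rangle$. Therefore
$$\langle fv^k\rangle\to\langle f\bar v\rangle,\qquad\langle f\,v^k\otimes v^k\rangle\to\langle f\,(\bar v\otimes\bar v+\bar R)\rangle$$
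uniformly in $t$. The $v^k$ are uniformly bounded, so this extends to all $f\in L^1(\mathbb T^3)$. This proves Theorem 2, and hence Theorem 1. ∎
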